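\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Perfect cross-cap drawings by counting reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cross-cap drawing of a graph embedded on a non-orientable surface is perfect if no edge passes twice through the same cross-cap. Fuladi, Hubard and de Mesmay proved that a bipartite embedding scheme has a perfect drawing unless every non-orientable portion of every two-vertex contraction reduces to one of two small schemes. Their proof includes a computer-checked enumeration in genus three and a detailed comparison of portions with the components of an interleaving graph.

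We give a short, self-contained proof that needs neither. A sorting sequence of $g$ reversals yields $2^g$ drawings, and each edge misses all the cross-caps in exactly one of them. On the other hand, a two-vertex scheme of genus $g\geq1$ in which no two edges separate the surface has at most $2g$ edges. The two exceptional schemes correspond to the two solutions of $2^g=2g$. We also determine exactly which loopless two-vertex schemes have a perfect drawing.
\end{abstract}

\section{Introduction}

The non-orientable surface $N_g$ can be pictured as a sphere with $g$ \emph{cross-caps}, that is, holes whose antipodal boundary points are identified. Viewing a graph embedded on $N_g$ in such a picture gives a \emph{cross-cap drawing} of the embedding. The drawing is \emph{perfect} if no edge passes twice through the same cross-cap. When the cross-caps of a perfect drawing are shrunk to points, the edges become simple arcs that cross in at most $g$ points. The least number of crossing points that a graph needs in a drawing with simple arcs is its \emph{degenerate crossing number}, introduced by Pach and T\'oth~\cite{PT}. Mohar~\cite{Mohar} conjectured that for simple graphs it coincides with the non-orientable genus, and he proposed the following version for a prescribed embedding.

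\begin{conjecture}[{\cite[Conjecture~3.4]{Mohar}}]\label{conj}
If a loopless multigraph is embedded on $N_g$ with all faces triangular, then the embedding has a perfect cross-cap drawing.
\end{conjecture}

Schaefer and \v{S}tefankovi\v{c}~\cite[Theorem~10]{SS} showed that two passages of each edge through each cross-cap always suffice. Fuladi, Hubard and de Mesmay~\cite{FHM} disproved Conjecture~\ref{conj}. They also proved that a bipartite graph can lack a perfect drawing only in a very restricted situation, and this second result is our subject.

An \emph{embedding scheme} is a cellularly embedded multigraph. A \emph{two-vertex scheme} is one with two vertices and no loops. It is encoded by a signed cyclic permutation, with overlines marking negative signs (see Section~\ref{sec:prelim}). Two examples play a special role:
\[
E_1=(1,\bar2)\qquad\text{and}\qquad E_2=(2,1,\bar3,\bar4).
\]
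Two edges of a two-vertex scheme form a \emph{separating pair} if their union separates the surface. Cut along all these cycles, each side keeping a copy of the cycle, glue adjacent non-orientable parts back together, and close the remaining holes with discs. The resulting schemes are the \emph{portions}. A portion is \emph{cleaned} by repeatedly merging two edges that bound a face of degree two. Finally, an \emph{allowable contraction} of a bipartite scheme joins two vertices of the same colour by an arc inside a face and contracts this arc. A maximal sequence of these operations ends in a \emph{two-vertex contraction}.

\begin{theorem}[{\cite[Theorem~1.5]{FHM}}]\label{thm:main}
Let $G$ be an embedding scheme of a bipartite graph on $N_g$. If $G$ has no perfect cross-cap drawing, then in every two-vertex contraction of $G$, every non-orientable cleaned portion is isomorphic to $E_1$ or $E_2$.
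\end{theorem}

\paragraph*{Our results}
We give a short proof of Theorem~\ref{thm:main}, by way of a statement that does not mention portions. To \emph{blow up} an edge $e$ with a two-vertex scheme $X$, slit the surface along $e$, slit $X$ along one of its edges, and glue the two surfaces along the slits. Call a two-vertex scheme \emph{obstructed} if it is obtained from $E_1$ or $E_2$ by blowing up every edge with an orientable scheme of positive genus.

\begin{theorem}\label{thm:two}
A non-orientable two-vertex scheme has a perfect cross-cap drawing if and only if it is not obstructed.
\end{theorem}

An obstructed scheme has a single non-orientable portion, which cleans to $E_1$ or $E_2$. Thus Theorem~\ref{thm:main} follows from the ``if'' half of Theorem~\ref{thm:two}, and so does the refinement given in~\cite[Theorem~5.1]{FHM}. Theorem~\ref{thm:two} also settles the two-vertex cases that these two results leave open. The idea of stating the criterion by collapsing orientable parts goes back, as far as we recall, to the extended abstract of~\cite{FHM}. The ``only if'' half, which for $E_1$ is~\cite[Theorem~1.3]{FHM}, is proved in Section~\ref{sec:obstruction} and is not used elsewhere.

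\paragraph*{Techniques and relation to earlier work}
Sorting a signed permutation by reversals produces a perfect drawing with one cross-cap per reversal~\cite{FHM22}. We keep the overall plan of~\cite{FHM}: draw one non-orientable piece so that every edge passes through some cross-cap, and then insert the rest by blowing up edges. The simplification has three sources.

The first is a counting argument. A reversal of a cyclic permutation can be applied to an interval or to its complement, a freedom used in~\cite{FHM} to keep one edge away from the cross-caps. We consider all $2^g$ choices at once. Each edge rules out exactly one of them, and there are at most $2g$ edges. This replaces the enumeration of schemes of genus three and all the explicit drawings behind~\cite[Lemma~5.3]{FHM}, and it explains why there are two exceptions.

The second is that we only ever sort \emph{prime} schemes, those without a separating pair. Their interleaving graph is connected (Lemma~\ref{lem:connected}), and this one fact replaces the portions tree and the six lemmas of~\cite[Section~4.4]{FHM}. The third is that we treat a blow-up inside a M\"obius band, where all the old edges are parallel. No distinction between positive, negative and non-orientable pieces is then needed.

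The auxiliary scheme in our blow-up lemma, with one edge added and one deleted, comes from~\cite[Lemmas~5.4 and~5.5]{FHM}, and the passage to bipartite graphs is also theirs. Lemma~\ref{lem:safe} is the safe reversal lemma of Hannenhalli and Pevzner~\cite{HP}, stated for the overlap graph of Kaplan, Shamir and Tarjan~\cite{KST}. We reprove it with Bergeron's maximum score rule~\cite{Bergeron}, written in the binary matrix language of~\cite{Brijder,CD}. For an earlier topological treatment of reversals see~\cite{HR}, and for the encoding of cross-cap drawings by vectors modulo~$2$ see~\cite{SS,FK}. Our proofs assume only basic facts about surfaces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two-vertex schemes}

We refer to~\cite{MT} for background on embedded graphs. Until Section~\ref{sec:bipartite}, \emph{scheme} means two-vertex scheme. The vertices are called $u$ and $v$, the surface is $S$, and its Euler genus is $g=g(G)$. With $n$ edges and $f$ faces, Euler's formula gives $g=n-f$.

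To encode a scheme, choose local orientations at $u$ and $v$ and number the edges in order around $u$. Then list them in reverse order around $v$, overlining those along which the two orientations disagree. The planar scheme is $(1,2,\dots,n)$. Changing the orientation at $v$, called a \emph{flip}, reverses the list and changes all signs. Tracing faces shows that $E_1$ has one face, and that $E_2$ has two faces which alternate around each vertex. So $E_k$ is prime, lies on $N_k$, and has $2^k$ edges.

Homology is taken modulo~$2$, and we write a closed curve and its class in the same way. The space $H_1(S)$ has dimension $g$, is spanned by the cycles of $G$, and carries the non-degenerate intersection form $x\cdot y$. A simple closed curve $\gamma$ is one-sided if and only if $\gamma\cdot\gamma=1$, and separating if and only if its class is zero. The map $x\mapsto x\cdot x$ is linear, and it vanishes identically if and only if $S$ is orientable.

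\subsection{Cross-cap drawings}

The cross-caps of a drawing are $g$ disjoint one-sided curves. Conversely, cutting $N_g$ along any $g$ disjoint one-sided curves leaves a connected surface with $g$ boundary components and Euler characteristic $2-g$, which is a sphere with $g$ holes. We can therefore use the following definition, for any number of vertices.

A \emph{perfect drawing} is a family of $g$ disjoint one-sided simple closed curves that avoid the vertices and are transverse to the edges, such that each curve crosses each edge at most once. On the sphere this is the empty family. An edge is \emph{bare} if no curve crosses it. Following~\cite{FHM}, a perfect drawing with no bare edge is \emph{fantastic}.

\subsection{Blow-ups}

Let $e$ and $e'$ be edges of schemes $G$ and $X$. Slitting along these edges gives two surfaces, each bounded by a cycle of length two. We write $G\oplus_eX$ for any scheme obtained by gluing the two cycles, $u$ to $u$ and $v$ to $v$. The part that comes from $X$ is the \emph{lens}, and the two edges bounding it are its \emph{frames}. The edges of the lens, frames included, are \emph{new}, and the others are \emph{old}. The surface is the connected sum of those of $G$ and $X$.

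Conversely, if a scheme has a separating pair, then zipping the two edges together on each side gives two schemes with fewer edges. The original scheme is a blow-up of either one with the other.

\begin{lemma}\label{lem:core}
\begin{enumerate}
\item[(a)] Collapsing the lens of $G\oplus_eX$ onto $e$ sends each separating pair to a separating pair of $G$ or to a single edge. The same holds for $X$ when the other side is collapsed onto $e'$.
\item[(b)] Every non-orientable scheme is obtained from a prime non-orientable scheme by blowing up some of its edges, each at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The collapse is a continuous map between the surfaces, so it sends null-homologous cycles to null-homologous cycles.

(b) A non-orientable scheme that is not prime is a blow-up of a non-orientable scheme with fewer edges, to which we apply induction. If the blown-up edge already belongs to a lens, the blow-up just enlarges that lens.
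\end{proof}

\section{The obstructions}\label{sec:obstruction}

This section proves the ``only if'' half of Theorem~\ref{thm:two}. It can be skipped by a reader interested only in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:obstructed}
An obstructed scheme has no perfect drawing.
\end{proposition}

\begin{proof}
Let the scheme be obtained from $E_k$. Then $H_1(S)$ is the orthogonal direct sum of $V=H_1(N_k)$ and the homology groups $V_e\neq0$ of the lenses, one for each edge $e$ of $E_k$. Suppose that $\gamma_1,\dots,\gamma_g$ is a perfect drawing. These curves form an orthonormal basis of $H_1(S)$. Choose a frame $a_e$ of each lens, and let $x_e$ be the sum of the curves that cross it. For distinct edges $e$ and $d$, the vector $x_e+x_d$ is the class of the cycle $a_e\cup a_d$. It lies in $V$, and it is non-zero because $E_k$ is prime. Since $E_k$ has $|V|$ edges, the vectors $x_e$ form a coset of $V$.

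A curve that misses $a_e$ also misses the other frame, since it crosses their union an even number of times. Being one-sided, it lies outside the orientable lens, so it is orthogonal to $V_e$. Hence every $y\in V_e$ is a sum of curves that cross $a_e$, which gives $y\cdot x_e=y\cdot y=0$. Thus $x_e$, and with it the whole coset, is orthogonal to $V_e$. This holds for all $e$, so the coset is $V$ itself and some $x_e$ is zero. Then no curve crosses $a_e$, so $V_e=0$, a contradiction.
\end{proof}

\section{Reversals as contractions of loops}\label{sec:reversals}

\subsection{Contracting a one-sided loop}

Let $\alpha$ be a one-sided simple closed curve that meets the scheme $G$ only at $v$. Contracting $\alpha$ to a point gives a surface $S/\alpha$ of Euler genus $g-1$ and a scheme $G/\alpha$ on it. This scheme has the same edges as $G$, in the same order around $u$, and it is cellular because its faces are those of $G\cup\alpha$.

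The ends of $\alpha$ divide the edges around $v$ into two \emph{intervals}. Walking along the boundary of a M\"obius neighbourhood of $\alpha$ shows that the contraction is a \emph{reversal}: one interval has its order reversed and its signs changed. Up to a flip, it does not matter which one.

\begin{lemma}\label{lem:contract}
\begin{enumerate}
\item[(a)] Choose either interval of $\alpha$. Every perfect drawing of $G/\alpha$ extends to a perfect drawing of $G$ by one curve that crosses exactly the edges of this interval.
\item[(b)] The images $x',y'\in H_1(S/\alpha)$ of $x,y\in H_1(S)$ satisfy $x'\cdot y'=x\cdot y+(x\cdot\alpha)(y\cdot\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The curves of the drawing avoid $v$, so they lie in $S\setminus\alpha$. Add the curve $\alpha$, with a small detour around $v$ through the chosen interval.

(b) The surface $S$ is the connected sum of $S/\alpha$ and a projective plane containing $\alpha$. So the contraction kills $\alpha$ and maps $\alpha^\perp$ isometrically onto $H_1(S/\alpha)$. Apply this to $x+(x\cdot\alpha)\alpha$ and $y+(y\cdot\alpha)\alpha$.
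\end{proof}

\subsection{The interleaving graph of a prime scheme}

Let $e_1,\dots,e_n$ be the edges in order around $u$, with indices in $\mathbb Z_n$. The \emph{corner loop} $\alpha_i$ leaves $v$ alongside $e_i$, turns in the corner between $e_i$ and $e_{i+1}$ just before reaching $u$, and returns alongside $e_{i+1}$. The corner loops meet $G$ and each other only at $v$, where each edge $e_i$ is flanked by an end of $\alpha_{i-1}$ and an end of $\alpha_i$. Since $\alpha_i$ is homologous to $e_i\cup e_{i+1}$, the corner loops span $H_1(S)$ and their sum is zero. In particular, one of them is one-sided if $S$ is non-orientable.

Put $m_{ij}=\alpha_i\cdot\alpha_j$. For $i\neq j$, we have $m_{ij}=1$ exactly when the ends of $\alpha_i$ and $\alpha_j$ alternate around $v$. These pairs are the edges of the \emph{interleaving graph} $L(G)$, whose vertex set is $\mathbb Z_n$. A vertex $i$ is \emph{one-sided} if $m_{ii}=1$.

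\begin{lemma}\label{lem:connected}
If $G$ is prime, then $L(G)$ is connected.
\end{lemma}

\begin{proof}
Mark the $2n$ ends on a small circle around $v$, and represent each loop by a chord. Suppose that $K$ is a component of $L(G)$ other than the whole graph. The ends of its chords cut the circle into open arcs, and one of them, $J$, contains an end of another chord. The chords of $K$ have a connected union that no other chord meets, so every chord with one end in $J$ has both ends in $J$. Let $B$ be the set of indices of these chords, a non-empty proper subset of $\mathbb Z_n$.

If exactly one of $i-1$ and $i$ belongs to $B$, then the two ends flanking $e_i$ are consecutive on the circle and exactly one of them lies in $J$. This can happen for at most two values of $i$. Hence $B$ is a cyclic interval $\{p,\dots,q-1\}$, and the class of $e_p\cup e_q$ is
\[
\sum_{i\in B}\alpha_i=\sum_{i\notin B}\alpha_i .
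\]
The left side is orthogonal to $\alpha_j$ for $j\notin B$, and the right side is orthogonal to $\alpha_j$ for $j\in B$. So this class is zero, and $e_p,e_q$ form a separating pair.
\end{proof}

\subsection{Safe contractions}

Call $G$ \emph{safe} if every component of $L(G)$ with more than one vertex contains a one-sided vertex. By Lemma~\ref{lem:connected}, prime non-orientable schemes are safe.

\begin{lemma}[after \cite{HP,Bergeron}]\label{lem:safe}
If $G$ is safe and $g>0$, then $G/\alpha_c$ is safe for some one-sided corner loop $\alpha_c$.
\end{lemma}

\begin{proof}
The matrix $(m_{ij})$ is non-zero, so by safety there is a one-sided vertex. Choose a one-sided vertex $c$ that maximizes $s(c)=|\{j:m_{jj}+m_{jc}=1\}|$. By Lemma~\ref{lem:contract}(b), the matrix of $G/\alpha_c$ is
\[
m'_{ij}=m_{ij}+m_{ic}m_{jc}.
\]
Suppose that $L(G/\alpha_c)$ has a component $K$ with more than one vertex and no one-sided vertex. If $m_{kc}=0$ for all $k\in K$, then the rows indexed by $K$ have not changed, so $K$ contradicts the safety of $G$. Hence $m_{kc}=1$ for some $k\in K$. Then $m_{kk}=m'_{kk}+1=1$, so $k$ is one-sided in $G$. For all $j$ we have
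\[
m_{jj}+m_{jc}=m'_{jj}\qquad\text{and}\qquad m_{jj}+m_{jk}=m'_{jj}+m'_{jk}.
\]
If $m'_{jk}=1$, then $j\in K$ and so $m'_{jj}=0$. Therefore $s(k)$ equals $s(c)$ plus the degree of $k$ in $L(G/\alpha_c)$. This degree is positive, contrary to the choice of $c$.
\end{proof}

\section{Perfect drawings of two-vertex schemes}\label{sec:perfect}

Theorem~\ref{thm:two} follows from three lemmas, which are proved in the two subsections below.

\begin{lemma}\label{lem:prime}
Let $P$ be a prime non-orientable scheme.
\begin{enumerate}
\item[(a)] For each edge $e$, there is a perfect drawing of $P$ whose only bare edge is $e$.
\item[(b)] If $P$ is neither $E_1$ nor $E_2$, then it has a fantastic drawing.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:blowup}
Suppose that $G$ has a perfect drawing in which $e$ is not bare. Then every blow-up $G\oplus_eX$ has a perfect drawing in which no new edge is bare, and an old edge is bare only if it was bare before.
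\end{lemma}

\begin{lemma}\label{lem:nonorientable}
If moreover $X$ is non-orientable, then $G\oplus_eX$ has a fantastic drawing.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
One half is Proposition~\ref{prop:obstructed}. For the other, let $G$ be non-orientable and not obstructed. By Lemma~\ref{lem:core}(b), it is obtained from a prime non-orientable scheme $P$ by blowing up some edges $e$ with schemes $X_e$. One of the following holds.
\begin{itemize}
\item \emph{$P$ is neither $E_1$ nor $E_2$.} Draw $P$ fantastically by Lemma~\ref{lem:prime}(b).
\item \emph{Some edge $e$ is not blown up, or $X_e$ is planar.} Draw $P$ with $e$ as its only bare edge, by Lemma~\ref{lem:prime}(a). A planar blow-up just replaces $e$ by parallel copies, which we draw next to it.
\item \emph{Some $X_e$ is non-orientable.} Draw $P$ so that its only bare edge is different from $e$. Lemma~\ref{lem:nonorientable} then gives a fantastic drawing of $P\oplus_eX_e$.
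\end{itemize}
In each case, none of the edges that remain to be blown up is bare. Applying Lemma~\ref{lem:blowup} to them one at a time gives a perfect drawing of $G$.
\end{proof}

\subsection{Counting drawings}

\begin{proof}[Proof of Lemma~\ref{lem:prime}]
The scheme $P$ is safe, so by Lemma~\ref{lem:safe} a sequence of $g$ contractions of one-sided loops makes it planar. Starting from the empty drawing, undo these contractions with Lemma~\ref{lem:contract}(a). There are two intervals to choose from at each step, so there are $2^g$ sequences of choices, and each gives a perfect drawing of $P$. An edge is bare precisely when every step chooses the interval that does not contain it. Hence \emph{each edge is bare for exactly one sequence of choices}.

Two bare edges would form a cycle in the sphere with holes that is left after cutting along the curves, and thus a separating pair. So each drawing has at most one bare edge. This proves~(a).

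Since $P$ is prime and not planar, it has no face of degree two. All degrees are even, so $4f\leq2n$, and $g=n-f$ gives $n\leq2g$. If none of our drawings is fantastic, then
\[
2^g\leq n\leq2g,
\]
so $(g,n)$ is $(1,2)$ or $(2,4)$. In the first case $P=E_1$.

In the second case, $P$ arises from $(1,2,3,4)$ by two reversals. The four edges are bare for four different sequences of choices, so each reversal splits them into two intervals of size two, and the two splits differ. Up to cyclic renumbering and flips, the first reversal gives $(1,\bar3,\bar2,4)$. The split of the second one must then be $\{1,3\},\{2,4\}$, which gives $(1,\bar3,\bar4,2)=E_2$.
\end{proof}

\subsection{Blowing up inside a M\"obius band}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!25] (3,0) rectangle (5,1.6);
\draw (0,0)--(8,0) (0,1.6)--(8,1.6);
\draw[->,dashed] (0,0)--(0,1.6);
\draw[<-,dashed] (8,0)--(8,1.6);
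\foreach \x in {1,2,6.5} \draw (\x,0)--(\x,1.6);
\draw[very thick] (3,0)--(3,1.6) node[above]{$a$};
\draw[very thick] (5,0)--(5,1.6) node[above]{$b$};
\node at (4,0.8) {lens};
\end{tikzpicture}
\caption{The surface $M_X$. The dashed sides are identified, so the white region is a single rectangle, in which $a$, $b$ and the old arcs are parallel.}
\label{fig:band}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
We use induction on the number of edges of $X$. Let $e'$ be the edge along which $X$ is slit. If $X$ has a separating pair, it splits into two smaller schemes $X_1$ and $X_2$, named so that $e'$ is not in the interior of the side of $X_2$. Then $G\oplus_eX$ is obtained by blowing up $e$ with $X_1$ and then one of the new edges with $X_2$, and we apply the induction hypothesis twice. So assume that $X$ is prime.

Let $\gamma$ be a curve of the drawing that crosses $e$, and let $M$ be a thin M\"obius band around $\gamma$. It avoids the vertices and the other curves, and each edge that meets it does so in one transverse segment. The lens consists of two sectors at $u$ and $v$, in which the new edges run side by side, and a middle part. Place the middle part in $M$ and stretch the sectors along the rest of $e$. This replaces $M$ by a surface $M_X$, shown in Figure~\ref{fig:band}, which each edge meets in at most one arc. The curves other than $\gamma$ cross each new edge just as they crossed $e$. It is therefore enough to replace $\gamma$ by a family with the following property.
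\begin{itemize}
\item[$(*)$] It consists of $g(X)+1$ disjoint one-sided curves in $M_X$. Each arc crosses at least one of them, and none of them more than once.
\end{itemize}

The part of $M_X$ outside the lens is a M\"obius band cut along a transverse segment, that is, a rectangle. Two opposite sides of this rectangle lie on the frames $a$ and $b$, and the old arcs are parallel to them. An isotopy of $M_X$ squeezes the rectangle into an arbitrarily thin strip along $a$, without moving any new arc except $b$. Thus $b$ and the old arcs can be made to meet the curves exactly as $a$ does, and it suffices to achieve $(*)$ for the new arcs other than $b$.

This last problem depends only on $X$ and $e'$. So we may assume that $G=E_1$, with edges $e$ and $z$, and that $M$ is the complement of an open disc around $z$. As $E_1$ and $X$ are prime, Lemma~\ref{lem:core}(a) shows that $\{a,b\}$ is the only separating pair of $E_1\oplus_eX$. Delete $b$. The faces on its two sides are distinct, so the result is still cellular. It is a prime non-orientable scheme of Euler genus $g(X)+1$. By Lemma~\ref{lem:prime}(a), it has a perfect drawing whose only bare edge is $z$. If the disc around $z$ is taken thin enough, the curves of this drawing lie in $M_X$, and they are as required.
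\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonorientable}]
Let $\alpha$ be a one-sided corner loop of $X$. It lies in the lens, so contracting it turns $G\oplus_eX$ into $G\oplus_e(X/\alpha)$. By Lemma~\ref{lem:blowup}, this scheme has a perfect drawing in which no new edge is bare. Both ends of $\alpha$ lie in the lens, so all the old edges belong to the same interval of $\alpha$. Extending the drawing through this interval, by Lemma~\ref{lem:contract}(a), leaves no edge bare.
\end{proof}

\section{Back to bipartite graphs}\label{sec:bipartite}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a two-vertex contraction of $G$. It does have two vertices. Indeed, a connected bipartite graph with more vertices has a vertex with two distinct neighbours, so two consecutive edges at that vertex lead to distinct vertices of the same colour on a common face, and a further contraction is allowed.

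Contracting an arc does not change the surface up to homeomorphism, and the curves of a perfect drawing avoid the vertices. So a perfect drawing of $H$ would pull back to one of $G$. If $G$ has none, then $H$ is obstructed by Theorem~\ref{thm:two}, say obtained from $E_k$.

Since $E_k$ is prime, Lemma~\ref{lem:core}(a) shows that every separating pair of $H$ lies within one lens. The frames of each lens form such a pair. Cutting along all separating pairs therefore detaches the $2^k$ lenses from a central part, and any further cuts take place in the lenses. The parts coming from the lenses are orientable, so the central part is the only non-orientable portion. Closing its holes gives $E_k$ with every edge doubled, and cleaning this gives $E_k$.
\end{proof}

\begin{remark}
The statement~\cite[Theorem~5.1]{FHM} adds two points, and both follow. First, it requires the exceptional portion to have degree $2$ or $4$ in the tree of portions. The central part above has one neighbour for each of its $2^k$ lenses. Second, it asserts that every orientable two-vertex scheme $X$ has a perfect drawing, where one cross-cap is added in a face if the genus is positive. To obtain one, draw $E_1$ with only $z$ bare, blow up its other edge with $X$ by Lemma~\ref{lem:blowup}, and delete $z$ and one frame.
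\end{remark}

\end{document}
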